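\documentclass[pra,aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Quantum simulation of lattice gauge theories with a minimal number of gauge--matter couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a cold-atom simulator of a gauge theory, the costly fermionic terms are those in which an atom hops while changing the gauge field. In one spatial dimension, Wilson fermions need only one such process per site, with errors of first order in the lattice spacing $a$. We prove that the minimal number of processes for a single Dirac fermion is $1$, $2$ and $4$ in one, two and three dimensions. It is attained, without doublers, by Hamiltonians in which every link carries one transition between two fixed internal states. We then construct Hamiltonians with $1$, $3$ and $6$ processes whose transition amplitudes in smooth Abelian or non-Abelian backgrounds have errors of order $a^2$. They use additional on-site states, and neither two-link hopping nor a clover term. These numbers are optimal in one and two dimensions. In three dimensions five processes are necessary on any lattice, and six on the lattice we use. As an application, the leading artifact in pair production is removed with no additional gauge--matter coupling.
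\end{abstract}

\maketitle

\section{Introduction}

Quantum simulators offer a route to the real-time dynamics of gauge theories \cite{reviews}. In atomic mixtures, spin-changing collisions provide a gauge-invariant interaction between matter and gauge fields \cite{Zohar}, and an elementary building block of this kind has been realized \cite{Mil}. Such collisions are slow, and each must be tuned into resonance. Couplings among the internal states on one site are much easier to drive. The number of distinct gauge--matter processes is therefore a natural measure of cost.

Zache \emph{et al.}~\cite{Zache} showed that the choice of fermion discretization can lower this cost. They reduced Wilson fermions \cite{Wilson} in $d=1$ spatial dimension to one process per link, suited to a tilted optical lattice. Two limitations remained. The simplification was particular to $d=1$, and the errors were of order $a$. In their benchmark of the Schwinger mechanism, the lattice spacing was the main source of deviations from continuum QED.

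Later proposals for Wilson fermions in $d=3$ use the usual cubic Hamiltonian \cite{Mathis,Hidalgo}. Its $O(a)$ errors can be cancelled by two-link hopping \cite{HamberWu,improved} or by clover terms \cite{SW,Urbach}, both of which add couplings to the gauge field. For a doublet of flavours at maximal twist, the errors drop out of energies and of suitable matrix elements \cite{Urbach}. To our knowledge, the number of couplings that is actually necessary has not been determined.

In this work we address both limitations. One process per link suffices in every dimension $d\le3$. In $d=3$ this gives four processes per site in place of Wilson's six, and no fewer are possible. Second-order accuracy requires no further process in $d=1$ and exactly one in $d=2$. In $d=3$ we reach it with six, the number that the unimproved Wilson Hamiltonian already uses and at most half that of two-link improvement. Our accuracy statements are proved for classical gauge backgrounds, that is, at tree level.

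Two ingredients have precursors. Tetrahedral spin projectors were used by Foster and Jacobson \cite{FJ} in a non-unitary, discrete-time scheme for the Weyl equation without doubling. One member of our second-order family reduces, for free massless fermions in $d=1$, to the piecewise-linear discontinuous Galerkin method with alternating fluxes \cite{DG}. Non-cubic lattices have also been proposed to simplify the gauge sector \cite{noncubic}, which is a different aim.

Section~\ref{sec:fermions} sets up the counting, states the lower bounds and gives the two Hamiltonians. Section~\ref{sec:atoms} adds dynamical gauge fields and discusses their atomic form. Section~\ref{sec:bench} treats pair production, and Sec.~\ref{sec:end} concludes. Four appendices contain the derivations.

\section{Wilson fermions with few couplings}\label{sec:fermions}

The target is the Dirac Hamiltonian in temporal gauge,
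\begin{equation}
H_D=\alpha\cdot\Pi+m\beta,\qquad \Pi=-i\nabla-A(t,x),
\end{equation}
with $s=2,2,4$ spinor components for $d=1,2,3$. A colour index, if present, is a spectator of all matrices below.

\subsection{The counting problem}

Place $q$ states on each site of a Bravais lattice $a\Lambda$. A lattice with a basis is included by calling its unit cell a site. We consider all single-particle Hamiltonians of the form
\begin{equation}\label{eq:class}
H=\frac{\kappa}{a}\,h+mM,\qquad
h=h_0-\sum_{\nu=1}^{N}\left(u_\nu v_\nu^\dagger\,T_\nu+\text{h.c.}\right).
\end{equation}
Here $h_0$ and $M$ are Hermitian on-site matrices, $u_\nu,v_\nu\in\mathbb C^q$ and $\kappa>0$, all independent of $a$. The operator $(T_\nu\psi)_x=U_{x,\nu}\psi_{x+a\delta_\nu}$ transports along a straight link, with $0\neq\delta_\nu\in\Lambda$. For a smooth field, $T_\nu=\exp(ia\,\delta_\nu\cdot\Pi)$.

We call each term of the sum a \emph{process}. Every nonzero entry of a hopping matrix gives such a term, so a lower bound on $N$ applies in every basis. Neither $q$ nor the hopping range is restricted.

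Let $Y=(u_1,v_1,\dots,u_N,v_N)$, a $q\times2N$ matrix. On any space made of pairs of states, $\tau_x,\tau_y,\tau_z$ denote the Pauli matrices acting on all pairs at once. With $\theta=\bigoplus_\nu(\delta_\nu\cdot\Pi)\,1_2$ we have
\begin{equation}\label{eq:f}
h=h_*+YfY^\dagger,\qquad
f=\bigoplus_\nu f_\nu=\tau_x(1-\cos a\theta)+\tau_y\sin a\theta,\qquad
f_\nu=\begin{pmatrix}0&1-T_\nu\\1-T_\nu^\dagger&0\end{pmatrix},
\end{equation}
where $h_*=h_0-Y\tau_xY^\dagger$. For free plane waves, $T_\nu$ becomes $z_\nu=e^{ia\delta_\nu\cdot k}$.

We say that $H$ \emph{has a Dirac cone} if $\ker h_*$ is the range of an isometry $J:\mathbb C^s\to\mathbb C^q$ with
\begin{equation}\label{eq:cone}
MJ=J\beta,\qquad \kappa\,W^\dagger\tau_y\theta\,W=\alpha\cdot\Pi,\qquad W=Y^\dagger J .
\end{equation}
A cone at nonzero momentum is moved to $k=0$ by absorbing phases in the $u_\nu$. We call $H$ \emph{free of doublers} if the free $h(k)$ is invertible at every other point of the Brillouin zone.

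Accuracy is measured by transition amplitudes. Let $\chi(t)$ and $\psi(t)$ solve the Dirac equation in a smooth background, and let $\mathcal U(t)$ be the lattice evolution. Appendix~\ref{app:limit} shows that
\begin{equation}\label{eq:amp}
\langle J\chi(t),\mathcal U(t)J\psi(0)\rangle
=\langle\chi(t),\psi(t)\rangle-ia\kappa\int_0^t\langle\chi,R\psi\rangle\,dt'+O(a^2),
\end{equation}
where
\begin{equation}\label{eq:R}
R=-W^\dagger\theta\,\tau_y\,G\,\tau_y\theta\,W,\qquad G=Y^\dagger h_*^{+}Y+\tfrac12\tau_x ,
\end{equation}
and $h_*^+$ is the pseudo-inverse. The two parts of $G$ come from virtual transitions to heavy on-site states and from the Wilson term. Our strategy is to make them cancel.

We call $H$ \emph{second order} if the $O(a)$ term of Eq.~\eqref{eq:amp} vanishes for all backgrounds, states and times. Write $\theta=\sum_j\Delta_j\Pi_j$, and let $S\subset\mathbb C^{2N}$ be the span of the ranges of the matrices $\tau_y\Delta_jW$. Then (Appendix~\ref{app:limit})
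\begin{equation}\label{eq:crit}
H\text{ is second order}\iff \xi^\dagger G\xi'=0\quad\text{for all }\xi,\xi'\in S .
\end{equation}

\subsection{Lower bounds}

Let $W_\nu$ be the $2\times s$ block of $W$ belonging to process $\nu$. Equation~\eqref{eq:cone} gives
\begin{equation}\label{eq:rank}
\alpha\cdot k=\kappa\sum_\nu(\delta_\nu\cdot k)\,W_\nu^\dagger\tau_yW_\nu .
\end{equation}
For $k\ne0$ the left side has rank $s$, and each term on the right has rank at most two. We can always choose $k$ orthogonal to $d-1$ of the $\delta_\nu$, or to all of them if there are fewer. Hence every Hamiltonian with a Dirac cone has
\begin{equation}\label{eq:bound1}
N\ \ge\ d-1+s/2\ =\ 1,\,2,\,4\qquad(d=1,2,3).
\end{equation}
If only three link directions are used in $d=3$, the same argument requires two processes along each, so $N\ge6$. Four processes therefore need four directions.

When Eq.~\eqref{eq:bound1} is saturated in $d\ge2$, the criterion \eqref{eq:crit} forces $G=0$, and this produces a doubler. Appendix~\ref{app:bounds} proves that a second-order Hamiltonian without doublers has
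\begin{equation}\label{eq:bound2}
N\ge3\quad(d=2),\qquad N\ge5\quad(d=3).
\end{equation}
For nearest-neighbour hopping on the body-centred cubic (bcc) lattice the second bound becomes $N\ge6$.

\subsection{Optimized Hamiltonian}

We take $n=1,2,4$ link directions of unit length. In $d=1,2$ they are the coordinate axes. In $d=3$ they are the tetrahedral vectors
\begin{equation}
\delta_1=(0,0,1),\qquad
\delta_{j+2}=\tfrac13\left(2\sqrt2\cos\tfrac{2\pi j}{3},\,2\sqrt2\sin\tfrac{2\pi j}{3},\,-1\right),\quad j=0,1,2,
\end{equation}
which sum to zero and generate the bcc lattice. Each direction receives its own pair of internal states.

The pairs are tied together by a $2n\times2n$ unitary matrix $(V_0|V_1)$, where $V_0$ has $s$ columns and $V_1$ has $2(d-1)$. For $d=1$ we set $V_0=1_2$. For $d=2$ and $d=3$ we set, respectively,
\begin{equation}\label{eq:V}
(V_0|V_1)=\frac1{\sqrt2}\left(\begin{array}{c|c}1&1\\Q&-Q\end{array}\right),\qquad
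(V_0|V_1)=\left(\begin{array}{cc|cc}
1/\sqrt2&0&1/\sqrt2&0\\
1/\sqrt6&1/\sqrt3&-1/\sqrt6&1/\sqrt3\\
1/\sqrt6&\bar w/\sqrt3&-1/\sqrt6&w/\sqrt3\\
1/\sqrt6&w/\sqrt3&-1/\sqrt6&\bar w/\sqrt3
\end{array}\right)\otimes1_2 ,
\end{equation}
with $Q=e^{i\pi\tau_x/4}$ and $w=e^{2\pi i/3}$. The Dirac matrices are $\beta=\tau_x$ together with $\alpha=\tau_y$, $\alpha=(\tau_y,\tau_z)$ and $\alpha_j=\sigma_j\otimes\tau_y$ for $d=1,2,3$. Let $P_i=V_iV_i^\dagger$.

The first Hamiltonian, $H_{\rm I}$, is Eq.~\eqref{eq:class} with
\begin{equation}\label{eq:HI}
h_{\rm I}=f+\tau_xP_1,\qquad M=\tau_x,\qquad\kappa=d .
\end{equation}
In $d=1$ it is the Hamiltonian of Ref.~\cite{Zache}, up to $\psi_x\to(-1)^{x/a}\psi_x$. In higher dimensions it consists of copies of that chain, one along each lattice line, which cross at the sites. The on-site term $\tau_xP_1$ leaves exactly $s$ light states.

Appendix~\ref{app:models} proves that $H_{\rm I}$ has a Dirac cone with $J=V_0$ and is free of doublers. For $m>0$ it has no spectrum in $(-m,m)$, for any configuration of the links. Since $N=n$, it attains Eq.~\eqref{eq:bound1}, with one transition between two fixed states on each link.

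If processes between superpositions of states are acceptable, the heavy states can be dropped by taking $h=V_0^\dagger fV_0$. In $d=3$ this is a four-component Wilson fermion with $N=4$. Its off-diagonal block is the identity minus the update matrix of Ref.~\cite{FJ}.

\subsection{Second-order Hamiltonian}

We now call the $2n$ states above \emph{outer} states and add two groups. There are $s$ \emph{inner} states, which do not hop, and $d-1$ \emph{auxiliary} pairs. The $j$th auxiliary pair hops across the existing link $j$, through $f'=f_1\oplus\dots\oplus f_{d-1}$.

Fix $0<p<1$, and let $c=2(1-p)$ and $b=c\sqrt{p(1-p)}$. In the order outer, inner, auxiliary, $H_{\rm II}$ is defined by
\begin{equation}\label{eq:HII}
h_{\rm II}=\begin{pmatrix}
f-c(1-p)\tau_xP_0-3\tau_xP_1& b\,\tau_xV_0&\tau_xV_1\\
b\,\tau_xV_0^\dagger&-cp\,\tau_x&0\\
\tau_xV_1^\dagger&0&-\tau_x-f'
\end{pmatrix},\qquad
M=\tau_x\,{\rm diag}(P_0-P_1,\,1,\,-1),
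\end{equation}
and $\kappa=d/p$. It has $N=n+d-1=1,3,6$ processes, each between two fixed states on neighbouring sites.

The on-site couplings make $G$ vanish on the outer states. The auxiliary pairs carry no weight of the light states, so they do not affect $R$. Their role is to remove the doublers that would otherwise appear.

Appendix~\ref{app:models} proves that $H_{\rm II}$ has a Dirac cone, is free of doublers and is second order. For $0<am\le d(1-p)$ it has no spectrum in $(-m,m)$, for any configuration of the links. By Eqs.~\eqref{eq:bound1} and \eqref{eq:bound2}, its number of processes is minimal in $d=1$, in $d=2$ and on the bcc lattice.

\subsection{Comparison to Wilson and staggered fermions}

On a cubic lattice, the hopping matrices of Wilson fermions and of their two-link improvement have the form $r\beta+ir'\alpha_j$ with real $r,r'$. Such a matrix has rank $s/2$ if $|r|=|r'|\neq0$, and rank $s$ if $|r|\ne|r'|$. This gives the first two rows of Table~\ref{tab}.

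\begin{table}[h]
\caption{\label{tab}Resources per site for one Dirac fermion in $d=1,2,3$, and the error of amplitudes in smooth backgrounds.}
\begin{ruledtabular}
\begin{tabular}{lcccc}
 & processes & links & states & error\\ \hline
Wilson, best choice of $r$ & $1,2,6$ & $1,2,3$ & $2,2,4$ & $O(a)$\\
Wilson with two-link terms & at least $2,4,12$ & $1,2,3$ & $2,2,4$ & $O(a^2)$\\
$H_{\rm I}$ & $1,2,4$ & $1,2,4$ & $2,4,8$ & $O(a)$\\
$H_{\rm II}$ & $1,3,6$ & $1,2,4$ & $4,8,16$ & $O(a^2)$
\end{tabular}
\end{ruledtabular}
\end{table}

Staggered fermions \cite{Susskind} have $2^dd$ gauge-coupled hoppings per cell and describe $1,2,2$ flavours. This amounts to $2,4,12$ processes per flavour. Twisted-mass fermions need six per flavour in $d=3$, but come in pairs and retain $O(a)$ terms in the effective Hamiltonian \cite{Urbach}. On the other hand, their improvement rests on symmetries and extends beyond tree level, as does that of the mass-shifted staggered Schwinger model \cite{shift}. We make no such claim for $H_{\rm II}$.

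\section{Cold-atom QED}\label{sec:atoms}

\subsection{Many-body Hamiltonian}

We now make the links dynamical, with gauge group $U(1)$ and $[E_{x,\nu},U_{x,\nu}]=U_{x,\nu}$. Equation~\eqref{eq:HI} becomes
\begin{equation}\label{eq:CA}
\hat H=\hat H_G+\sum_x\psi_x^\dagger\,\tau_x\Big[m+\frac da(1+P_1)\Big]\psi_x
-\frac da\sum_{x,\nu}\left(\psi^\dagger_{x,\nu,1}\,U_{x,\nu}\,\psi_{x+a\delta_\nu,\nu,2}+\text{h.c.}\right),
\end{equation}
and Eq.~\eqref{eq:HII} is treated in the same way. Every term commutes with the Gauss operators $\sum_\nu(E_{x,\nu}-E_{x-a\delta_\nu,\nu})-\psi_x^\dagger\psi_x+q/2$.

For $d=1,2$, $\hat H_G$ is the Kogut--Susskind Hamiltonian \cite{KS}. On the bcc lattice we take
\begin{equation}\label{eq:HG}
\hat H_G=\frac{\sqrt3}{2a}\Big[g^2\sum_{x,\nu}E_{x,\nu}^2+\frac1{g^2}\sum_{x,o}(1-\cos\vartheta_{x,o})\Big].
\end{equation}
Here $\vartheta_{x,o}$ is the phase around the closed path that starts at $x$ along $\delta_1$ and takes the other three steps in one of the six orders $o$. The classical continuum limit is Maxwell theory. The fourth link adds one scalar of mass $6/a$ (Appendix~\ref{app:gauge}).

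\subsection{Experimental implementation}

As in Ref.~\cite{Zache}, a link can be represented by a two-component condensate of collective spin $\ell$, with $E\to L_z$ and $U\to L_+/\sqrt{\ell(\ell+1)}$. This quantum-link truncation \cite{QLM} preserves Gauss' law. Each hopping term in Eq.~\eqref{eq:CA} then has the form of one spin-changing collision. The other fermionic terms are on-site Rabi couplings.

The tilted lattice also carries over. Let the fermions have bare energies $F\cdot x+\epsilon_{\nu,i}$, and let the bosonic splitting on links of direction $\nu$ be $\Omega_\nu$. The process on these links is resonant when
\begin{equation}
\Omega_\nu=\epsilon_{\nu,2}-\epsilon_{\nu,1}+aF\cdot\delta_\nu .
\end{equation}
For $H_{\rm I}$ there is a single condition per link. A tilt with all $F\cdot\delta_\nu\ne0$ detunes ordinary tunnelling along every link. In $d=1$, passing to $H_{\rm II}$ leaves the links and their resonance unchanged and adds two fermionic states that do not hop.

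\subsection{Limitations}

The saving in processes is paid for with internal states and, in $d=3$, with a fourth link per site. The hopping amplitude is $\kappa/a$, so at a fixed collision rate and fixed $am$ the simulation runs more slowly by a factor $\kappa$. The advantage of $H_{\rm II}$ is therefore one of scaling: an error $\eta$ requires $a$ of order $\eta^{1/2}$ instead of $\eta$. We have not worked out a level scheme for a particular mixture. The magnetic term in $d\ge2$ must be engineered separately, as in other proposals.

\section{Benchmark: pair production}\label{sec:bench}

Consider $d=1$. The choice $p=1/4$ gives
\begin{equation}\label{eq:1d}
H_{\rm II}=\frac4a\begin{pmatrix}f-\frac98\tau_x&\frac{3\sqrt3}8\tau_x\\[2pt]\frac{3\sqrt3}8\tau_x&-\frac38\tau_x\end{pmatrix}+m\tau_x .
\end{equation}
Its dispersion relation follows in closed form (Appendix~\ref{app:models}),
\begin{equation}\label{eq:disp}
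\tan^2\frac{ka}2=-\gamma\Big(\frac{a(m+\omega)}2\Big)\,\gamma\Big(\frac{a(m-\omega)}2\Big),\qquad
\gamma(y)=\frac{y(3-y)}{3-y-y^2}.
\end{equation}
Using $\gamma(y)=y+y^3/3+O(y^4)$, we find for the light bands
\begin{equation}
\omega^2=m^2+k^2\left(1-\tfrac13a^2m^2\right)+O(a^3).
\end{equation}
For $m=0$ the error is $O(a^4)$. The Hamiltonian of Ref.~\cite{Zache} gives instead $\omega^2=m^2+k^2(1+am)+O(a^2)$.

That particular error could be absorbed into the hopping amplitude, but the error in pair production cannot. The two-band Hamiltonian of Ref.~\cite{Zache} has the off-diagonal element $\zeta=m+(1-e^{ika})/a$. A homogeneous pulse $\mathcal E(t)=-\dot A$ couples its instantaneous eigenstates with strength $\frac12\mathcal E\,\partial_k\arg\zeta$. To first order in the pulse, the pair amplitude thus has modulus
\begin{equation}\label{eq:pair}
\frac{|(1+am)\cos ka-1|}{2a\omega^2}\,|\tilde{\mathcal E}(2\omega)|
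=\frac{|m-\tfrac12ak^2+O(a^2)|}{2\omega^2}\,|\tilde{\mathcal E}(2\omega)| ,
\end{equation}
where $\tilde{\mathcal E}(\omega)=\int\mathcal E(t)e^{i\omega t}dt$. The continuum numerator is $m$. Retuning the mass and the hopping amplitude does not remove the term $ak^2/2$.

For $H_{\rm II}$, take $\psi$ in Eq.~\eqref{eq:amp} to have negative energy before the pulse and $\chi$ to have positive energy after it. Since $R=0$, the pair amplitude is correct up to $O(a^2)$. This holds for smooth pulses of any fixed strength and duration, including the non-perturbative regime of Schwinger \cite{Schwinger}. It also holds for inhomogeneous fields and in $d=2,3$.

\section{Discussion and conclusions}\label{sec:end}

A Dirac fermion needs exactly $1$, $2$ and $4$ gauge--matter processes per site in one, two and three dimensions. Each can be the same spin-changing collision as in the one-dimensional proposal of Ref.~\cite{Zache}. Heavy on-site states then remove all tree-level $O(a)$ artifacts, at a total cost of $1$, $3$ and $6$ processes.

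Two questions remain open. We have not decided whether five processes can give second order on some other three-dimensional lattice. We have also not analysed loop corrections. As for Wilson fermions, they will require tuning the mass and the velocity, and they can regenerate $O(a)$ terms. In $d\ge2$ the auxiliary processes of $H_{\rm II}$ break lattice rotations, so further counterterms should be expected there.

\appendix

\section{Details of the continuum limit}\label{app:limit}

We assume that $A$ is smooth with all derivatives bounded on $[0,t]\times\mathbb R^d$, and that $\chi(0)$ and $\psi(0)$ are Schwartz functions. The solutions and their time derivatives are then bounded in every Sobolev norm on $[0,t]$.

Lattice sums are weighted with the volume per site. For $a\le1$ and $d\le3$, the lattice norm of a sampled function is bounded by a constant times its $H^2$ norm, by the Sobolev inequality on each cell. By Poisson summation, lattice and continuum inner products of the functions below agree to all orders in $a$. It therefore suffices to estimate remainders in Sobolev norms.

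Taylor's formula in Eq.~\eqref{eq:f} gives, on such functions,
\begin{equation}
h=h_*+ah_1+a^2h_2+O(a^3),\qquad h_1=Y\tau_y\theta Y^\dagger,\qquad h_2=\tfrac12Y\tau_x\theta^2Y^\dagger .
\end{equation}
Define $\Psi=J\psi+a\psi_1+a^2\psi_2$ by
\begin{equation}
\psi_1=-h_*^+h_1J\psi,\qquad
\psi_2=h_*^+\left[\kappa^{-1}(i\partial_t-mM)\psi_1-h_1\psi_1-h_2J\psi\right].
\end{equation}
We expand $(H-i\partial_t)\Psi$ using $h_*h_*^+=1-JJ^\dagger$. The order $a^{-1}$ vanishes because $h_*J=0$. By Eq.~\eqref{eq:cone}, the order $a^0$ equals $J(H_D-i\partial_t)\psi=0$. At order $a$, $\psi_2$ cancels everything orthogonal to the range of $J$. Since $J^\dagger\psi_1=J^\dagger M\psi_1=0$, we are left with
\begin{equation}\label{eq:res}
(H-i\partial_t)\Psi=a\kappa JR\psi+O(a^2),\qquad R=J^\dagger(h_2-h_1h_*^+h_1)J .
\end{equation}
The identity $\tau_y\tau_x\tau_y=-\tau_x$ turns this $R$ into Eq.~\eqref{eq:R}.

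Construct $X=J\chi+a\chi_1+a^2\chi_2$ in the same way. Integrating $\partial_t(\mathcal U^\dagger X)=i\,\mathcal U^\dagger(H-i\partial_t)X$ and using unitarity gives
\begin{equation}
\mathcal U^\dagger(t)X(t)=X(0)+ia\kappa\int_0^t\mathcal U^\dagger JR\chi\,dt'+O(a^2).
\end{equation}
In particular $\mathcal U^\dagger(t)X(t)=J\chi(0)+O(a)$, and likewise $\mathcal U(t)\Psi(0)=J\psi(t)+O(a)$. Now $R$ is symmetric, $\langle X(0),\Psi(0)\rangle=\langle\chi(0),\psi(0)\rangle+O(a^2)$, and $\langle\chi,\psi\rangle$ is conserved. Hence $\langle X(t),\mathcal U(t)\Psi(0)\rangle$ equals the right side of Eq.~\eqref{eq:amp}.

The left side of Eq.~\eqref{eq:amp} differs from this quantity by
\begin{equation}
-a\langle\chi_1(t),\mathcal U(t)\Psi(0)\rangle-a\langle\mathcal U^\dagger(t)X(t),\psi_1(0)\rangle+O(a^2).
\end{equation}
Both brackets are $O(a)$, because $\chi_1$ and $\psi_1$ are orthogonal to the range of $J$. This proves Eq.~\eqref{eq:amp}.

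Finally, write $R=\sum_{ij}R_{ij}\Pi_i\Pi_j$ with $R_{ij}=-(\tau_y\Delta_iW)^\dagger G(\tau_y\Delta_jW)$. If all $R_{ij}$ vanish, $H$ is second order. Conversely, if $H$ is second order, differentiating the $O(a)$ term at $t=0$ gives $R=0$ in every background. The choice $A=0$ shows that $R_{ij}+R_{ji}=0$. Abelian backgrounds with $[\Pi_i,\Pi_j]\neq0$ then give $R_{ij}-R_{ji}=0$. This is Eq.~\eqref{eq:crit}.

Rotating the light field does not relax this criterion. Replacing $J$ by $J(1+aZ)$, with $Z=\sum_jZ_j\Pi_j$ anti-Hermitian, adds $-a\int_0^t\langle\chi,(i[H_D,Z]+\dot Z)\psi\rangle\,dt'$ to Eq.~\eqref{eq:amp}. Only $\dot Z$ contains the electric field, so cancellation in all backgrounds requires $Z=0$.

\section{Details of the lower bounds}\label{app:bounds}

\subsection{A criterion for doublers}

Suppose that, at some momentum, $z_\nu=-1$ for all $\nu$ in a set $I$. Suppose also that a vector $\xi\ne0$ in $\mathbb C^{2N}$, supported on $I$, satisfies
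\begin{equation}\label{eq:xi}
W^\dagger\xi=0,\qquad G\xi=W\phi\quad\text{for some }\phi\in\mathbb C^s .
\end{equation}
Set $\psi=J\phi-h_*^+Y\xi$. The first condition gives $h_*\psi=-Y\xi$. The second gives $Y^\dagger\psi=\tau_x\xi/2$, so $\psi\neq0$. On $I$ we have $f=2\tau_x$, and therefore $h\psi=-Y\xi+Y\xi=0$. This zero mode is a doubler. A similar obstruction at the zone corner is known from local formulations of Stacey's tangent fermions \cite{Stacey}.

We now assume that $H$ is second order and exhibit such a $\xi$ in each excluded case. Let $L_\nu\subset\mathbb C^s$ be the range of $W_\nu^\dagger$, so that $\dim L_\nu\le2$. By the definition of $S$,
\begin{equation}\label{eq:Sperp}
\xi\in S^\perp\iff\sum_\nu\delta_\nu\otimes w_\nu=0,\qquad w_\nu=W_\nu^\dagger\tau_y\xi_\nu\in L_\nu .
\end{equation}

\subsection{Two processes in $d=2$}

By Eq.~\eqref{eq:rank}, $\delta_1$ and $\delta_2$ are independent and both $W_\nu$ are invertible. Equation~\eqref{eq:Sperp} gives $S^\perp=0$, so $G=0$. There is a momentum with $z_1=z_2=-1$, and $W^\dagger:\mathbb C^4\to\mathbb C^2$ has a kernel. Thus Eq.~\eqref{eq:xi} has a solution with $\phi=0$.

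\subsection{Four processes in $d=3$}

By Eq.~\eqref{eq:rank}, any three of the $\delta_\nu$ are independent. Taking $k$ orthogonal to two of them shows that $L_\nu\oplus L_{\nu'}=\mathbb C^4$ for the other two. Hence every $W_\nu^\dagger$ is injective and distinct $L_\nu$ intersect trivially.

Up to scale there is one relation $\sum_\nu c_\nu\delta_\nu=0$, and all $c_\nu$ are nonzero. Equation~\eqref{eq:Sperp} requires $w_\nu=c_\nu w$ with $w\in L_1\cap L_2=0$. Again $S^\perp=0$ and $G=0$.

Choose a momentum with $z_1=z_2=z_3=-1$. The vectors supported on these three processes form a six-dimensional space, on which $W^\dagger$ has a kernel. This gives a doubler and completes the proof of Eq.~\eqref{eq:bound2}.

\subsection{Five processes on the bcc lattice}

Reversing $\delta_\nu$ only exchanges $u_\nu$ and $v_\nu$, so we may take each $\delta_\nu$ to be one of the tetrahedral vectors. All four must occur, since three directions require $N\ge6$. One direction thus carries two processes and the others carry one each.

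Add up the $L_\nu$, and likewise the $w_\nu$, along each direction. As before, the spaces of any two directions span $\mathbb C^4$. Those of the three single directions therefore have dimension two and intersect trivially in pairs. That of the double direction has dimension at least two.

The only relation among the directions is that they sum to zero. For $\xi\in S^\perp$ the four summed vectors $w$ are consequently equal, and hence zero. So $\xi$ vanishes on the single directions, and its four remaining components obey at least two independent conditions. This gives $\dim S\ge8$.

The space $\ker W^\dagger$ has dimension $10-4=6$, and it meets $S$ in a subspace of dimension at least four. The Hermitian form $G$ vanishes on that subspace. A nondegenerate form in six dimensions cannot vanish on a subspace of dimension above three. Hence $G$ is degenerate on $\ker W^\dagger$, which is precisely Eq.~\eqref{eq:xi}. Setting $z=-1$ along three directions makes $z=-1$ along the fourth as well, so there is a doubler.

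\section{Details of the two Hamiltonians}\label{app:models}

\subsection{Properties of $V_0$ and $V_1$}

We use four facts about Eq.~\eqref{eq:V}.

(i) $(V_0|V_1)$ is unitary and $\tau_xV_i=V_i\tau_x$. This is checked directly.

(ii) $V_0^\dagger\tau_y\theta V_0=\alpha\cdot\Pi/d$. In $d=1$ this is immediate, and in $d=2$ it follows from $Q^\dagger\tau_yQ=\tau_z$. In $d=3$, the $\nu$th block row of $V_0$ is $2^{-1/2}\langle\nu|\otimes1_2$, where $|\nu\rangle\langle\nu|=(1+\sigma\cdot\delta_\nu)/2$. Since $\sum_\nu\delta_\nu=0$ and $\sum_\nu\delta_\nu\delta_\nu^T=\frac43\,1_3$,
\begin{equation}
V_0^\dagger\tau_y\theta V_0=\tfrac14\sum_\nu(\delta_\nu\cdot\Pi)(1+\sigma\cdot\delta_\nu)\otimes\tau_y=\tfrac13\,\sigma\cdot\Pi\otimes\tau_y .
\end{equation}

(iii) For $k\ne0$ in the Brillouin zone, $fV_0\phi=0$ implies $\phi=0$. Indeed, $f_\nu$ is invertible if $z_\nu\ne1$ and is zero otherwise. In $d=1,2$ some $z_\nu\ne1$, and every block row of $V_0$ is invertible. In $d=3$ we have $\prod_\nu z_\nu=1$, so at least two of the $z_\nu$ differ from one. Any two of the spinors $|\nu\rangle$ are independent.

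(iv) The first $d-1$ block rows of $V_1$ form a block lower-triangular matrix with invertible diagonal blocks. This is read off from Eq.~\eqref{eq:V}.

We also write $f=\tau_x-\mathcal T$ and $f'=\tau_x-\mathcal T'$. The operators $\mathcal T$ and $\mathcal T'$ are unitary for every link configuration. The dimensionless mass and energy are $\varepsilon=am/\kappa$ and $\lambda=a\omega/\kappa$.

\subsection{The Hamiltonian $H_{\rm I}$}

Here $Y=1$ and $h_*=\tau_xP_1$, so $J=W=V_0$. Equation~\eqref{eq:cone} follows from (i) and (ii). We have
\begin{equation}
h_{\rm I}+\varepsilon M-\lambda=\left[\tau_x(1+\varepsilon+P_1)-\lambda\right]-\mathcal T .
\end{equation}
For $|\lambda|<\varepsilon$, all singular values of the bracket exceed one. The operator is then invertible, which proves the gap.

For $\varepsilon=\lambda=0$, a zero mode $\xi$ satisfies $\|(1+P_1)\xi\|=\|\xi\|$. Hence $\xi=V_0\phi$ and $fV_0\phi=0$. By (iii) there are no doublers.

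The reduced Hamiltonian $h=V_0^\dagger fV_0$ has a Dirac cone by (ii). It is free of doublers because $\{\tau_x,h\}=V_0^\dagger f^2V_0$ is positive definite for $k\ne0$, again by (iii).

\subsection{Cone and accuracy of $H_{\rm II}$}

The matrix $Y$ selects the outer and auxiliary states. The sign of $f'$ is absorbed into the auxiliary $v_\nu$. Define the isometries
\begin{equation}
J=\begin{pmatrix}\sqrt p\,V_0\\ \sqrt{1-p}\\0\end{pmatrix},\qquad
K=\begin{pmatrix}\sqrt{1-p}\,V_0\\-\sqrt p\\0\end{pmatrix},\qquad K^\dagger J=0 .
\end{equation}
The matrix $h_*$ splits into two blocks. On the range of $P_0$ together with the inner states, it equals $-cK\tau_xK^\dagger$. On the range of $P_1$ together with the auxiliary states, in the basis given by $V_1$, it equals
\begin{equation}
\tau_x\otimes\begin{pmatrix}-3&1\\1&-1\end{pmatrix},\qquad\text{with inverse}\qquad
-\tfrac12\,\tau_x\otimes\begin{pmatrix}1&1\\1&3\end{pmatrix}.
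\end{equation}
Thus $\ker h_*$ is the range of $J$, and $MJ=J\tau_x$. The matrix $W$ equals $\sqrt p\,V_0$ on the outer states and vanishes on the auxiliary ones. Property (ii) and $\kappa=d/p$ then give Eq.~\eqref{eq:cone}.

The space $S$ lies within the outer states. The outer block of $G$ is
\begin{equation}
-\frac{1-p}{c}\,\tau_xP_0-\frac12\tau_xP_1+\frac12\tau_x=0 .
\end{equation}
By Eq.~\eqref{eq:crit}, $H_{\rm II}$ is second order.

\subsection{Gap and absence of doublers for $H_{\rm II}$}

Since the inner states do not hop, they can be eliminated from $h_{\rm II}+\varepsilon M-\lambda$ exactly, provided $\varepsilon\pm\lambda\neq cp$. The Schur complement is $\mathcal M-{\rm diag}(\mathcal T,-\mathcal T')$, with an on-site Hermitian matrix $\mathcal M$.

On the range of $P_0$, $\mathcal M$ equals $\pm\mu(\varepsilon\mp\lambda)$ for $\tau_x=\pm1$, where
\begin{equation}\label{eq:mu}
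\mu(x)=1+x-c(1-p)+\frac{b^2}{cp-x}=1+\frac{x(c-x)}{cp-x}.
\end{equation}
On the range of $P_1$ together with the auxiliary states,
\begin{equation}
\mathcal M=\tau_x\otimes\begin{pmatrix}-2-\varepsilon&1\\1&-2-\varepsilon\end{pmatrix}-\lambda .
\end{equation}
The $2\times2$ matrix here has eigenvalue $-1-\varepsilon$ on $(1,1)$ and $-3-\varepsilon$ on $(1,-1)$.

Let $|\lambda|<\varepsilon$ and $2\varepsilon\le cp$, which is the condition $am\le d(1-p)$. Then $0<\varepsilon\mp\lambda<cp$, so $\mu(\varepsilon\mp\lambda)>1$. All singular values of $\mathcal M$ exceed one, and the Schur complement is invertible. This proves the gap.

For both Hamiltonians the gap argument survives when $\mathcal T$ and $\mathcal T'$ are scaled continuously to zero. The massive Dirac sea is therefore connected, without closing the gap, to an on-site product state with $q/2$ fermions per site and colour.

Now set $\varepsilon=\lambda=0$, so that $\mu=1$ and all singular values of $\mathcal M$ are at least one. A zero mode must satisfy $\|\mathcal M\xi\|=\|\xi\|$. Its outer part is thus $V_0\phi+V_1\eta$ and its auxiliary part is $\eta$, for some $\phi$ and $\eta$. The outer and auxiliary equations become
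\begin{equation}
f\,(V_0\phi+V_1\eta)=2\tau_xV_1\eta,\qquad f'\eta=0 .
\end{equation}
We show by induction on $j=1,\dots,d-1$ that the $j$th pair $\eta_j$ vanishes. If $z_j\ne1$, this follows from the second equation. If $z_j=1$, the first equation gives $(V_1\eta)_j=0$, and (iv) with the induction hypothesis gives $\eta_j=0$. Hence $\eta=0$ and $fV_0\phi=0$. By (iii) there are no doublers.

\subsection{Dispersion relation in $d=1$}

Here $\mathcal T=\tau_x\cos ka-\tau_y\sin ka$. With $\mu_\pm=\mu(\varepsilon\pm\lambda)$, the condition $\det(\mathcal M-\mathcal T)=0$ reads $1+\mu_+\mu_-=(\mu_++\mu_-)\cos ka$. Equivalently,
\begin{equation}
\tan^2\frac{ka}2=-\frac{\mu_+-1}{\mu_++1}\,\frac{\mu_--1}{\mu_-+1}.
\end{equation}
For $p=1/4$, Eq.~\eqref{eq:mu} gives $(\mu-1)/(\mu+1)=\gamma(2x)$. Since $2(\varepsilon\pm\lambda)=a(m\pm\omega)/2$, this is Eq.~\eqref{eq:disp}.

\section{Details of the gauge sector}\label{app:gauge}

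Two loops in Eq.~\eqref{eq:HG} that differ by exchanging adjacent steps differ by a rhombus. The loops therefore generate all closed paths of the infinite lattice, and the magnetic energy vanishes only for pure gauges.

For slowly varying fields, write the four link phases as $\vartheta_\nu=a\,\delta_\nu\cdot A+\varphi$, up to an overall sign convention. The smooth backgrounds of Sec.~\ref{sec:fermions} have $\varphi=0$. The path with steps $\delta_i,\delta_j,\delta_k,\delta_l$ has vector area $\frac12a^2(\delta_i+\delta_j)\times(\delta_j+\delta_k)$. Over the six orders, this takes the values $\pm\frac23a^2$ along three orthogonal axes. A loop phase is $4\varphi$ plus the enclosed flux. To leading order in derivatives,
\begin{equation}
\sum_\nu\dot\vartheta_\nu^2=\tfrac43a^2\dot A^2+4\dot\varphi^2,\qquad
\sum_o\vartheta_o^2=\tfrac89a^4B^2+96\varphi^2 .
\end{equation}
The volume per site is $4a^3/(3\sqrt3)$. The Legendre transform of Eq.~\eqref{eq:HG} thus has the density
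\begin{equation}
\mathcal L=\frac1{2g^2}\left[\dot A^2-B^2+\frac3{a^2}\left(\dot\varphi^2-\frac{36}{a^2}\varphi^2\right)\right].
\end{equation}
This is Maxwell theory together with a scalar of mass $6/a$.

\end{document}
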